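\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem*{crit}{Criterion}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\TT}{\mathcal T}
\newcommand{\II}{\mathcal I}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\boldsymbol\alpha}

\title{Integrality of mirror maps and instanton numbers without geometric origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a mirror map and instanton numbers to Fuchsian operators of any order $r\geq2$ with singular points $0,t,1,\infty$. Their accessory parameters are the power series in $t$ that make the monodromy on the annulus $|t|<|z|<1$ maximally unipotent. We prove Dwork's congruence for these mirror maps and deduce a criterion for their integrality. When the exponents come from a ratio of factorials, the mirror map has integer coefficients and the instanton numbers lie in $\Z[1/6]$. The hypergeometric mirror maps of Dwork, Lian--Yau and Zudilin form a degenerate case. When the exponents lie strictly between $0$ and $1$, the operators are not of geometric origin, except possibly for countably many $t$. The proofs rest on a $p$-adic renormalization of three-term recurrences.
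\end{abstract}

\maketitle

\section{Introduction}

Let $F(z)$ and $G(z)+\log(z)F(z)$ be the first two Frobenius solutions of a differential equation at a point of maximal unipotent monodromy. The series $z\exp(G(z)/F(z))$ is the \emph{canonical coordinate} of the equation, and its compositional inverse is the \emph{mirror map}. One has integer coefficients if and only if the other does. The best known example comes from
$$
F(z)=\sum_{n\geq0}\frac{(5n)!}{n!^5}z^n .
$$
Here the canonical coordinate $z+770z^2+\cdots$ is integral, and so are the instanton numbers extracted from the remaining solutions.

Delaygue \cite{Del} characterized the balanced integral ratios of factorials, in any number of variables, whose canonical coordinates are integral. The series $F$ in his criterion are periods of algebraic varieties, and integrality is commonly regarded as the mark of such a geometric origin. The searches for integral examples in \cite{AESZ} and \cite{Zag} are guided by this principle.

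In this article, we prove the three usual integrality properties (of the solution, of the mirror map and of the instanton numbers) for non-rigid equations that do not come from geometry. Their coefficients are power series in the position $t$ of a singular point.

\subsection{Definition of the mirror maps}\label{def}

Fix $r\geq2$ and rational numbers $a_1,\dots,a_r$, $b_1,\dots,b_r$ with common denominator $d$. Put
$$
\al=(\alpha_1,\dots,\alpha_{2r}):=(1-a_1,\dots,1-a_r,b_1,\dots,b_r),\qquad M_{\al}(n):=\prod_{i=1}^{2r}(n-\alpha_i).
$$
With $\theta=z\frac{d}{dz}$, we consider
\begin{equation}\label{L}
L:=T(\theta)-z\prod_{i=1}^r(\theta+a_i)-\frac tz\prod_{i=1}^r(\theta-b_i),\qquad T(n)=(1+t)n^r+\sum_{k=0}^{r-1}E_k(t)n^k,
\end{equation}
where $E_k\in t\Q[[t]]$. This is a Fuchsian operator with singular points $0,t,1,\infty$. For $r=2$ it is a Heun operator.

There is a unique series $\psi=\sum_{j\in\Z}c_j(\ep)z^{j+\ep}$ with $c_j\in\Q(\ep)[[t]]$, $c_0=1$ and $c_{-j}=O(t^j)$ for $j\geq1$, such that $L\psi=W(\ep)z^\ep$ with $W$ independent of $z$. There is a unique choice of the $E_k$ for which $W(\ep)=O(\ep^r)$, and \emph{we always make this choice}. The coefficients of $1,\ep,\dots,\ep^{r-1}$ in $\psi$ are then solutions $F$, $G+\log(z)F,\dots$ of $L$, where $F=\sum_{j\in\Z}c_j(0)z^j$. Thus the annulus $|t|<|z|<1$ replaces the point of maximal unipotent monodromy.

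For $j\geq1$, the leading terms in $t$ of $c_j$ and $c_{-j}$ are
$$
c_j^0=\frac{(a_1+\ep)_j\cdots(a_r+\ep)_j}{(1+\ep)_j^r},\qquad c_{-j}^0=t^j\,\frac{(b_1-\ep)_j\cdots(b_r-\ep)_j}{(1-\ep)_j^r}.
$$
The limit
$$
\Omega_{\al}(\ep,t):=\lim_{j\to+\infty}\frac{c_{-j}/c_{-j}^0}{c_j/c_j^0}\in1+t\Q(\ep)[[t]]
$$
exists coefficient by coefficient, is regular at $\ep=0$, and depends only on $M_{\al}$. These facts are proved in Section \ref{cf}. We write
$$
\log\frac{\Omega_{\al}(\ep,t)}{\Omega_{\al}(0,t)}=\sum_{k\geq1}\ell_{\al,k}(t)\ep^k,\qquad q_{\al}(t):=t\exp\big(\ell_{\al,1}(t)\big),
$$
and we call $q_{\al}$ the \emph{canonical coordinate} of $L$. Informally, it is the ratio of the two singular points $t$ and $1$, measured in the coordinate $z\exp(G/F)$ of the annulus.

This extends the usual definition. If $b_1=\dots=b_r=1$, then
$$
L=\Big(\theta^r-z\prod_{i=1}^r(\theta+a_i)\Big)\circ\Big(1-\frac tz\Big),\qquad \Omega_{\al}(\ep,t)=(1-t)\Big(1+\sum_{j\geq1}c_j^0(\ep)t^j\Big).
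$$
Hence $q_{\al}$ is the canonical coordinate of ${}_rF_{r-1}(a_1,\dots,a_r;1,\dots,1;t)$. For the quintic, $\ell_{\al,3}$ is proportional to the generating series of the genus zero Gromov--Witten invariants.

\subsection{Statement of the results}

For $\alpha\in\Z_p$, Dwork's map $\alpha\mapsto\alpha'\in\Z_p$ is defined by $p\alpha'-\alpha\in\{0,\dots,p-1\}$. We apply it to $\al$ entry by entry.

\begin{theo}\label{t1}
Let $p$ be a prime not dividing $d$. Then $T$ and $F$ have their coefficients in $\Z_p[[t]]$, and
$$
\ell_{\al',1}(t^p)-p\,\ell_{\al,1}(t)\in pt\Z_p[[t]].
$$
\end{theo}

Let $\al\in[0,1]^{2r}$ and let $k$ be prime to $d$. We write $k\al$ for the tuple obtained by replacing each non-integral $\alpha_i$ by the fractional part of $k\alpha_i$.

\begin{crit}
Let $\al\in[0,1]^{2r}$ and let $k$ be prime to $d$.
\begin{itemize}
\item[$(i)$] If $q_{k\al}=q_{\al}$, then $q_{\al}\in t\Z_p[[t]]$ for every prime $p$ with $kp\equiv1\bmod d$.
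\item[$(ii)$] Otherwise, $q_{\al}\in t\Z_p[[t]]$ for only finitely many of these primes.
\end{itemize}
\end{crit}

We call $\al\in[0,1]^{2r}$ \emph{stable} if every $k\al$ is a permutation of $\al$. Equivalently, its non-integral entries can be partitioned into complete sets $\{j/N:0<j<N,\ \gcd(j,N)=1\}$. In this case we define the integer
$$
C:=\prod_{p\mid d}p^{\,c_p},\qquad c_p:=\sum_{\alpha_i\notin\Z_p}\Big(\frac1{p-1}-v_p(\alpha_i)\Big).
$$
If moreover $0<\alpha_i<1$ for all $i$, Gauss's multiplication formula gives positive integers $e_i,f_j$ such that (see \cite{Zud})
\begin{equation}\label{Q}
\mathcal Q(n):=C^n\frac{(\alpha_1)_n\cdots(\alpha_{2r})_n}{n!^{2r}}=\frac{\prod_i(e_in)!}{\prod_j(f_jn)!},\qquad\sum_ie_i=\sum_jf_j .
\end{equation}

\begin{theo}\label{t2}
If $\al$ is stable, then $E_k(Ct)\in\Z[[t]]$ for all $k$, and
$$
\mathbf q(t):=C^{-1}q_{\al}(Ct)\in t+t^2\Z[[t]].
$$
\end{theo}

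We define the \emph{instanton numbers} $N_m\in\Q$ by
$$
\ell_{\al,3}(Ct)=\sum_{m\geq1}N_m\operatorname{Li}_3\big(\mathbf q(t)^m\big),\qquad \operatorname{Li}_3(x)=\sum_{k\geq1}\frac{x^k}{k^3}.
$$

\begin{theo}\label{t3}
If $\al$ is stable and $0<\alpha_i<1$ for all $i$, then $N_m\in\Z[1/6]$ for all $m\geq1$.
\end{theo}

\begin{theo}\label{t4}
Assume that $0<\alpha_i<1$ for all $i$. Then the series $E_k$ and $q_{\al}$ converge in a disc around $0$. For all $t$ in a smaller disc, with at most countably many exceptions, the monodromy group of $L$ is irreducible and is not conjugate to a subgroup of $GL_r(\overline\Q)$. For these $t$, the operator $L$ is not of geometric origin.
\end{theo}

\begin{remarks}
\leavevmode
\begin{itemize}
\item Theorems \ref{t1}--\ref{t4} show that, over a ring of integral power series, the three integrality properties do not force a geometric origin. They do not settle the corresponding question for operators over a number field, because the series $E_k$ cannot in general be specialized inside $\overline\Q$.
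\item Stability concerns the $2r$ exponents together. The two hypergeometric operators into which $L$ splits as $t\to0$ need not have integral mirror maps; see Section \ref{example}.
\item We do not determine the powers of $2$ and $3$ in the denominators of the $N_m$.
\end{itemize}
\end{remarks}

\subsection{Comparison with previous results}

For $b_1=\dots=b_r=1$, Theorem \ref{t1} is Dwork's congruence \cite{Dw} for hypergeometric series with lower parameters $1$. In the same case, Theorem \ref{t2} is the integrality theorem proved in special cases by Lian and Yau \cite{LY} and Zudilin \cite{Zud}, and in general by Krattenthaler and Rivoal \cite{KR}.

The later extensions known to us stay within periods. They treat ratios of factorials in several variables \cite{Del,AS}, arbitrary rational hypergeometric parameters \cite{DRR}, and toric hypersurfaces \cite{BV}. They neither contain our theorems nor are contained in them. Our Criterion has the same form as the one in \cite{DRR}. The reduction of Theorem \ref{t3} to a congruence modulo $p^3$ is due to Kontsevich, Schwarz and Vologodsky \cite{KSV}. In \cite{KSV,Vol,BV}, that congruence comes from the Frobenius action on the cohomology of a family of varieties. No such family is available here.

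The analytic objects of Section \ref{def} are known in other forms. Fixing accessory parameters by the monodromy on an annulus, and solving for them by continued fractions, is standard in the Nekrasov--Shatashvili limit of gauge theory \cite{NS,Pog}. For $r=2$, the limit $\Omega_{\al}$ is closely related to the connection formulas of Lisovyy and Naidiuk \cite{LN}, and $q_{\al}$ is an analogue of Kra's plumbing parameter \cite{Kra}.

On the $p$-adic side, the closest works concern order two. Beukers \cite{Beu} studied the accessory parameters for which a Heun equation has a bounded solution. Mochizuki \cite{Moc} constructed canonical $p$-adic projective structures and coordinates on moduli spaces of curves. Kontsevich and Odesskii \cite{KO} related determinants modulo $p$ to the monodromy on an annulus. Our proofs do not use these results.

\subsection{Structure of the proofs}

Section \ref{cf} expresses $\Omega_{\al}$ through continued fractions. In Section \ref{dec}, we eliminate from a three-term recurrence the unknowns whose index is prime to $p$. This elimination is the cyclic reduction of numerical analysis. We show that it preserves a class of $p$-adic recurrences and that, modulo $p$, it acts like a $p$-th power. Hence it improves congruences. Section \ref{cong} turns this into two formal congruences, which give Theorems \ref{t1}--\ref{t3} in Section \ref{proofs}. Theorem \ref{t4} is proved in Section \ref{mono}, and Section \ref{example} contains an example.

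\section{Continued fractions}\label{cf}

Let $\HH$ be $\Q[n]$, or one of the algebras of $p$-adic analytic functions of $n$ introduced below. Each of them is stable under $n\mapsto n\pm1$, and its elements have Taylor expansions at the integers. Put $\MM:=\HH[(n-j)^{-1}:j\in\Z]$.

Given $A\in t\HH[[t]]$ and $T\in n^r+t\HH[[t]]$, the equations
$$
X(n)=T(n)-\frac{A(n)}{X(n-1)},\qquad Y(n)=T(n)-\frac{A(n+1)}{Y(n+1)}
$$
have unique solutions $X,Y\in n^r+t\MM[[t]]$. We put
\begin{gather*}
W:=X+Y-T,\qquad P(n):=\frac{A(n+1)}{X(n)Y(n+1)},\\
x:=\log\frac X{n^r},\qquad y:=\log\frac Y{n^r},\qquad w:=\log\frac W{n^r}.
\end{gather*}
By induction on the power of $t$, the poles of $1/X$ and $x$ lie in $\Z_{\geq0}$, and those of $1/Y$ and $y$ lie in $\Z_{\leq0}$. In particular, $W$ is regular at $0$. If $\lambda=1+O(t)$ does not depend on $n$, replacing $(T,A)$ by $(\lambda T,\lambda^2A)$ multiplies $X,Y,W$ by $\lambda$ and does not change $P$.

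\begin{lemma}\label{exist}
For each $A$, there is a unique monic polynomial $T=T_A$ of degree $r$ in $n$, congruent to $n^r$ modulo $t$, such that $W=O(n^r)$ at $n=0$. Modulo $t^m$, it depends only on $A$ modulo $t^m$.
\end{lemma}

\begin{proof}
The coefficient of $t^m$ in $W-T$ depends only on $A$ modulo $t^{m+1}$ and on $T$ modulo $t^m$. The condition therefore determines the coefficient of $t^m$ in $T$, which has degree less than $r$ for $m\geq1$.
\end{proof}

Assume that $W=O(n^r)$, so that $w$ is regular at $0$. Let $w_+$ and $w_-$ be the sums of the polar parts of $w$ at the positive and at the negative integers. We have
$$
W(n)Y(n+1)=X(n)Y(n+1)-A(n+1)=W(n+1)X(n),
$$
so $x(n)-y(n+1)=w(n)-w(n+1)$. Separating the poles in $\Z_{\geq0}$ from those in $\Z_{<0}$ gives
\begin{equation}\label{polar}
x(n)\equiv w_+(n)-w_+(n+1),\qquad y(n+1)\equiv w_-(n+1)-w_-(n)\pmod{\HH[[t]]}.
\end{equation}

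We now return to \eqref{L}, with $A=tM_{\al}$. The equations defining $\psi$ determine the $c_j$ and the $t^{-j}c_{-j}$ by induction on the power of $t$ and on $j$. Their solution is
$$
\frac{c_j}{c_{j-1}}=\frac{\prod_i(\ep+j-1+a_i)}{Y(\ep+j)},\qquad\frac{c_{-j}}{c_{1-j}}=\frac{t\prod_i(\ep-j+1-b_i)}{X(\ep-j)}\qquad(j\geq1),
$$
and $L\psi=W(\ep)z^\ep$ with $W$ as above. By Lemma \ref{exist}, the condition $W=O(\ep^r)$ has the unique solution
\begin{equation}\label{tau}
T=(1+t)\,T_{\tau M_{\al}},\qquad\tau=\tau(t):=\frac t{(1+t)^2}.
\end{equation}

As $n\to\infty$, both $X/n^r$ and $Y/n^r$ tend coefficientwise to the root $\xi=1$ of $\xi=1+t-t/\xi$. So $x$ and $y$ vanish at infinity, and the congruences \eqref{polar} are equalities. Summing them, we obtain
$$
c_j/c_j^0=e^{w_-(\ep)-w_-(\ep+j)},\qquad c_{-j}/c_{-j}^0=e^{w_+(\ep)-w_+(\ep-j)}.
$$
Hence $\Omega_{\al}=\exp(w_+-w_-)$, which proves the assertions of Section \ref{def}. We also obtain, for $A=\tau M_{\al}$ and $T=T_A$,
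\begin{equation}\label{POmega}
P(n)=\frac{t\,M_{\al}(n+1)}{n^r(n+1)^r}\cdot\frac{\Omega_{\al}(n+1,t)}{\Omega_{\al}(n,t)}.
\end{equation}

\section{A $p$-adic renormalization}\label{dec}

Fix a prime $p$ and a commutative $\Z_p$-algebra $\Lambda$ that is free of finite rank. Let $\Lambda\langle n\rangle$ be the ring of power series whose coefficients tend to $0$, and put
$$
R:=\Lambda[[t]],\qquad\TT:=\Lambda\langle n\rangle[[t]].
$$
We use Section \ref{cf} with $\HH=\Lambda\langle n\rangle[1/p]$, with $T=T_A$, and with
\begin{equation}\label{form}
A=Mu,\qquad u\in t\TT,\qquad M(n)=(-p)^e\prod_{i=1}^{2r-e(p-1)}(n-\beta_i),
\end{equation}
where $e\geq0$ is an integer and $\beta_i\in\Z_p$. The case $e>0$ is needed only for the primes dividing $d$.

Let $M'$ be obtained from $M$ by replacing each $\beta_i$ by $\beta_i'$. For each $i$, exactly one factor $pn-j-\beta_i$ with $0\leq j<p$ is divisible by $p$, and it equals $p(n-\beta_i')$. Hence
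\begin{equation}\label{gamma}
\prod_{j=0}^{p-1}M(pn-j)=p^{2r}M'(n)\gamma(pn),\qquad\gamma\in\Z_p[n],\quad\gamma(n)\equiv(1-n^{p-1})^{2r-e(p-1)}\bmod p .
\end{equation}

\subsection{Definition of the renormalization}

Let $K_{i,j}(n)$ be the determinant of a tridiagonal matrix with diagonal $T(n+i),\dots,T(n+j)$, in which the products of opposite off-diagonal entries are $A(n+i+1),\dots,A(n+j)$. An empty determinant equals $1$. Put $B:=K_{1,p-1}$. Modulo $t$, it equals $\prod_{j=1}^{p-1}(n+j)^r$, which is a unit of $\Z_p[[n]]$. In $\Lambda[[n]][1/p][[t]]$ we can therefore define
\begin{align*}
\widehat T(n)&:=T(n)-A(n+1)\frac{K_{2,p-1}(n)}{B(n)}-A(n)\frac{K_{1,p-2}(n-p)}{B(n-p)},\\
\widehat A(n)&:=\frac{A(n)A(n-1)\cdots A(n-p+1)}{B(n-p)^2}.
\end{align*}
Since $\widehat T\equiv n^r\bmod t$, successive divisions by $n^r$ give a unique factorization $\widehat T=\widehat T_0\,g$. Here $\widehat T_0$ is a monic polynomial of degree $r$, and $\widehat T_0\equiv n^r$, $g\equiv1$ modulo $t$. We set
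$$
T'(n):=p^{-r}\widehat T_0(pn),\qquad A'(n):=\frac{\widehat A(pn)}{p^{2r}g(pn)g(pn-p)},
$$
and we call $A'$ the \emph{renormalization} of $A$. Primes never denote derivatives in this article. By \eqref{gamma},
\begin{equation}\label{s}
A'(n)=M'(n)s(pn),\qquad s(n):=\frac{\gamma(n)\prod_{j=0}^{p-1}u(n-j)}{B(n-p)^2g(n)g(n-p)}.
\end{equation}

\begin{lemma}\label{schur}
We have $T'=T_{A'}$, and the function $P'$ attached to $A'$ is
$$
P'(n)=P(pn)P(pn+1)\cdots P(pn+p-1).
$$
If $A(1-n)=A(n)$, then $A'(1-n)=A'(n)$.
\end{lemma}

\begin{proof}
The series $X$, $Y$ and $W$ are the $t$-adic limits, as $N\to\infty$, of
$$
\frac{K_{-N,0}}{K_{-N,-1}},\qquad\frac{K_{0,N}}{K_{1,N}},\qquad\frac{K_{-N,N}}{K_{-N,-1}K_{1,N}}.
$$
Define $\widehat K,\widehat X,\widehat Y,\widehat W$ in the same way from $\widehat T$ and $\widehat A$, with step $p$ in place of step $1$. Taking the Schur complement of the blocks of indices prime to $p$ gives
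$$
K_{pi-p+1,\,pj+p-1}(n)=\widehat K_{i,j}(n)\prod_{l=i-1}^jB(n+pl).
$$
It follows that
$$
\prod_{j=0}^{p-1}X(n+j)=B(n)\widehat X(n),\qquad\prod_{j=1}^pY(n+j)=B(n)\widehat Y(n+p),\qquad W=\widehat W .
$$
The series $X',Y',W'$ attached to $(T',A')$ are $\widehat X(pn),\widehat Y(pn),\widehat W(pn)$ divided by $p^rg(pn)$. This gives the formula for $P'$. It also gives $W'=O(n^r)$, so $T'=T_{A'}$.

If $A(1-n)=A(n)$, then $T(-n)=(-1)^rT(n)$ by uniqueness. Hence $B(-n)^2=B(n-p)^2$ and $\widehat T(-n)=(-1)^r\widehat T(n)$, so $g$ is even. Thus $\widehat A(n)$ and $g(n)g(n-p)$ are invariant under $n\mapsto p-n$.
\end{proof}

\subsection{Integrality of the accessory parameters}

\begin{lemma}\label{integral}
For every $A$ of the form \eqref{form}, we have $T_A\in R[n]$. Consequently $B,g\in R[[n]]^\times$ and $s\in tR[[n]]$, so that $A'$ is again of the form \eqref{form}.
\end{lemma}

\begin{proof}
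We show by induction on $N\geq0$ that, for all $M$, all $m\geq1$ and all $u\in t^m\TT$, the polynomial $T_A$ is integral modulo $t^{m+N}$. For $N=0$ this holds because $T_A\equiv n^r\bmod t^m$.

Assume it for $N$, and let $u\in t^m\TT$. Then $B$, $\widehat T$ and $g$ are integral modulo $t^{m+N}$. By \eqref{s}, the series $s(pn)$ is congruent modulo $t^{pm+N}$ to an element of $t^{pm}\TT$. By the induction hypothesis and Lemmas \ref{exist} and \ref{schur}, $T'$ is integral modulo $t^{pm+N}$. Since $pm\geq m+1$, the polynomial $\widehat T_0(n)=p^rT'(n/p)$ is integral modulo $t^{m+N+1}$.

The difference $\widehat T-T$ is also integral modulo $t^{m+N+1}$, because it is a combination of $A(n)$ and $A(n+1)$. Now take the coefficient of $t^{m+N}$ in $\widehat T=\widehat T_0\,g$ and reduce it modulo $n^r$. The coefficient of $t^{m+N}$ in $g$ disappears, since it is multiplied by $n^r$. So the coefficient of $t^{m+N}$ in $T$, which has degree less than $r$, is integral.
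\end{proof}

\subsection{Reduction modulo $p$}

\begin{lemma}\label{modp}
Assume that $u=u_0v$ with $u_0\in tR$, $v\in\TT$ and $v\equiv1+\eta\bmod p$. Assume that $\eta\in(R/p)[n]$ has degree at most $p-2$, and that the product of any two of its coefficients is zero. Then
$$
s(n)\in u_0^p\,(1-n^{p-1})^{-e(p-1)}\big(1+pR[[n]]\big).
$$
\end{lemma}

\begin{proof}
We work modulo $p$. Then $A$ is a polynomial, the shift by $p$ is trivial, and $B\widehat T$ equals
$$
Z(n):=\operatorname{tr}\prod_{j=p-1}^{0}\begin{pmatrix}T(n+j)&-A(n+j)\\1&0\end{pmatrix}.
$$
By cyclicity of the trace, $Z(n+1)=Z(n)$. So $Z$ is a polynomial in $n^p-n$.

We claim that $Z$ is monic of degree $rp$ in $n$. Suppose first that $\eta=0$. Then $\deg A\leq2r$, so $\deg Z\leq rp$. If $a$ is the coefficient of $n^{2r}$ in $A$, the coefficient of $n^{rp}$ in $Z$ is
$$
\operatorname{tr}\begin{pmatrix}1&-a\\1&0\end{pmatrix}^p=1.
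$$
For general $\eta$, keeping $T$ fixed, only terms linear in $\eta$ are added. By cyclicity they have the form $\sum_{j\in\mathbb F_p}f(n+j)$ with $\deg f\leq rp+p-2$. The sum $\sum_j(n+j)^i$ has degree at most $i-p+1$, and vanishes if $i<p-1$. So the added terms have degree less than $rp$, and the claim follows.

By Lemma \ref{integral}, $T'$ is integral, so $\widehat T_0\equiv n^r$ and $Z\equiv n^rBg$. Thus $Z$ is a monic polynomial of degree $r$ in $n^p-n$ that is divisible by $n^r$. Therefore
$$
Z=(n^p-n)^r,\qquad Bg\equiv(n^{p-1}-1)^r.
$$
Moreover, $\prod_jv(n-j)\equiv1+\sum_j\eta(n-j)=1$. The lemma now follows from \eqref{gamma} and \eqref{s}.
\end{proof}

\section{Formal congruences}\label{cong}

From now on $R=\Z_p[[t]]$ and $\TT=\Z_p\langle n\rangle[[t]]$. We write $R[[pn]]$ for the set of all $f(pn)$ with $f\in R[[n]]$. We call $A$ \emph{admissible} if it has the form \eqref{form} with $u\in t^mR[[pn]]^\times$ for some $m\geq1$. By \eqref{s} and Lemma \ref{integral}, $A'$ is then admissible, with $pm$ in place of $m$.

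A \emph{pair} $(A,\widetilde A)$ consists of two admissible series with the same $M$ and $m$, such that the ratio $\rho:=\widetilde A/A$ satisfies $\rho(0)\in1+pR$. Put $\delta=0$ if $p\leq3$ and $\delta=2$ if $p\geq5$, and let
$$
\II:=R+Rn+\dots+Rn^\delta+p\TT .
$$
For $k\geq1$, we say that the pair is \emph{$k$-close} if $\rho\in1+p^k\II$. In this case $\log\rho\in p^k\II$. Indeed, for $p$ odd the nonlinear terms of the logarithm lie in $p^{k+1}\TT$, and for $p=2$ the set $\II$ is a ring.

\subsection{A contraction lemma}

\begin{lemma}\label{contract}
If $(A,\widetilde A)$ is $k$-close, then $\widetilde A'/A'\in1+p^{k+1}R[[pn]]$. In particular, $(A',\widetilde A')$ is $(k+1)$-close.
\end{lemma}

\begin{proof}
Let $\Lambda:=\{(\lambda_1,\lambda_2)\in\Z_p^2:\lambda_1\equiv\lambda_2\bmod p^k\}$ and $\omega:=(0,p^k)$. Note that $\omega^2=p^k\omega\in p\Lambda$. Write $\rho=1+p^kf$ with $f\in\II$. We regard $(A,\widetilde A)$ as a single series over $\Lambda$, namely
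$$
M\,u(0)\,v,\qquad v:=\frac{u(n)}{u(0)}\,(1+\omega f).
$$
Its renormalization is $(A',\widetilde A')$. Modulo $p\Lambda$, we have $v\equiv1+\omega f$, and $\omega f$ is a polynomial of degree at most $\delta\leq p-2$. So Lemma \ref{modp} applies. It shows that, up to a common factor, $s$ and $\widetilde s$ are the two components of an element of $1+p\Lambda[[t,n]]$. These components are congruent modulo $p^{k+1}$.
\end{proof}

\subsection{An invariant of pairs}

Let $\HH$ now be the algebra of series in $\Q_p[[n]]$ that converge for $|n|_p<p$. For $f\in\HH$, there is a unique $Sf\in\HH$ such that
$$
Sf(n)-Sf(n-1)=f(n),\qquad Sf(0)=0.
$$
It is obtained by applying Faulhaber's formula term by term. The coefficients of $n$ and $n^3$ in $S(n^i)$ are $B_i$ and $i(i-1)B_{i-2}/6$, where the $B_i$ are the Bernoulli numbers with $B_1=1/2$. Since $pB_i\in\Z_p$ for all $i$, every $f\in\II\cap\HH[[t]]$ satisfies
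\begin{equation}\label{bern}
[n^1]Sf\in R,\qquad\text{and}\qquad[n^3]Sf\in R\ \text{ if }p\geq5.
\end{equation}

\begin{lemma}\label{Delta}
For each pair $(A,\widetilde A)$, there is a unique $\Delta\in\MM[[t]]$ that is regular and zero at $n=0$ and satisfies
$$
\Delta(n+1)-\Delta(n)=\log\big(\widetilde P(n)/P(n)\big).
$$
We have $\Delta\equiv S\log\rho\bmod t^m$. If the pair is $1$-close, the series attached to $(A',\widetilde A')$ is $\Delta(pn)$.
\end{lemma}

\begin{proof}
A $1$-periodic element of $\MM$ has no pole, since it has only finitely many. It takes the same value at all integers, so it is constant. This gives uniqueness, for each coefficient in $t$ separately.

The right-hand side equals $\log\rho(n+1)+(x-\widetilde x)(n)+(y-\widetilde y)(n+1)$. Existence therefore follows from \eqref{polar} and the operator $S$. The congruence holds because $x,y,\widetilde x,\widetilde y$ are $O(t^m)$.

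Finally, $\Delta(pn)\in\MM[[t]]$, because $pn-j$ is a unit of $\HH$ when $p\nmid j$. By Lemma \ref{schur}, it satisfies the difference equation of the renormalized pair.
\end{proof}

We write $\Delta_i\in\Q_p[[t]]$ for the coefficient of $n^i$ in the Taylor expansion of $\Delta$ at $0$. For a $1$-close pair, let $\rho_\nu$ be the ratio after $\nu$ renormalizations. Lemma \ref{Delta} gives
\begin{equation}\label{limit}
\Delta_i\equiv p^{-i\nu}\,[n^i]S\log\rho_\nu\pmod{t^{p^\nu}}\qquad(\nu\geq0).
\end{equation}

\begin{lemma}\label{first}
If $(A,\widetilde A)$ is $k$-close, then $\Delta_1\in p^kR$.
\end{lemma}

\begin{proof}
By Lemma \ref{contract}, $\log\rho_\nu\in p^{k+\nu}\II$. Apply \eqref{bern} and \eqref{limit}, and let $\nu\to\infty$.
\end{proof}

\begin{lemma}\label{third}
Let $p\geq5$ and $k\geq1$. Let $(A,\widetilde A)$ be a pair such that
\begin{itemize}
\item[$(a)$] $A$ and $\widetilde A$ are invariant under $n\mapsto1-n$;
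\item[$(b)$] $\Delta_1=0$;
\item[$(c)$] $[n^2]\rho\in p^kR$, and $[n^i]\rho\in p^{k+1}R$ for $i\geq3$.
\end{itemize}
Then $\Delta_3\in p^kR$.
\end{lemma}

\begin{proof}
We first show that the pair is $k$-close. By $(a)$ we have $\rho(1)=\rho(0)$, so $(c)$ gives $[n^1]\rho\in p^kR$. Hence $\rho/\rho(0)\in1+p^k\II$. It remains to show that $\lambda:=\log\rho(0)=\sum_i\lambda_it^i$, which lies in $pR$, lies in $p^kR$.

Let $i\geq0$ and assume that $\lambda^*:=\sum_{j<i}\lambda_jt^j$ lies in $p^kR$. Put $A^*:=\widetilde A\exp(\lambda^*-\lambda)$. The pair $(A,A^*)$ is $k$-close, so $\Delta_1(A,A^*)\in p^kR$ by Lemma \ref{first}. Since $A^*\equiv\widetilde A\bmod t^{i+1}$, the series $X,Y$ of $A^*$ and of $\widetilde A$ agree modulo $t^{i+1}$. Therefore
$$
\Delta_1(A^*,\widetilde A)\equiv\lambda_it^i\pmod{t^{i+1}}.
$$
By $(b)$, we have $\Delta_1(A,A^*)+\Delta_1(A^*,\widetilde A)=0$. So $\lambda_i\in p^k\Z_p$, and by induction the pair is $k$-close.

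Lemma \ref{contract} now gives $\rho_1\in1+p^{k+1}R[[pn]]$. Thus the renormalized pair satisfies $(c)$ with $k+3$ in place of $k$. It satisfies $(a)$ and $(b)$ by Lemmas \ref{schur} and \ref{Delta}. Repeating the argument, we find $\log\rho_\nu\in p^{k+3\nu}\II$ for all $\nu$. We conclude by \eqref{bern} and \eqref{limit}.
\end{proof}

\section{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{proofs}

We use the Dieudonn\'e--Dwork lemma: for $f\in t\Q_p[[t]]$, one has $\exp f\in\Z_p[[t]]$ if and only if $f(t^p)-pf(t)\in pt\Z_p[[t]]$.

\subsection{Proof of Theorem \ref{t1} and of the Criterion}

The series $A=\tau(t)M_{\al}$ is admissible, with $e=0$. By \eqref{tau} and Lemma \ref{integral}, the $E_k$ lie in $R$.

Let $\widetilde A:=\tau(t^p)M_{\al'}$. Lemma \ref{modp} gives $A'\in\tau(t)^pM_{\al'}\,(1+pR[[pn]])$, and we have $\tau(t^p)/\tau(t)^p\in1+pR$. So $(A',\widetilde A)$ is a $1$-close pair. Let $\bar\rho(n)$ be its ratio at $t=0$. By \eqref{POmega} and Lemma \ref{schur}, up to a term independent of $n$,
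$$
\Delta(n)=S\log\bar\rho\,(n)+\log\Omega_{\al'}(n,t^p)-\log\Omega_{\al}(pn,t).
$$
Thus $\Delta_1$ differs from $\ell_{\al',1}(t^p)-p\,\ell_{\al,1}(t)$ only by its constant term in $t$. Lemma \ref{first} gives the congruence of Theorem \ref{t1}.

We turn to $F$. The sequence $F_j:=c_j(0)$ satisfies, for all $j\in\Z$,
\begin{equation}\label{rec}
T_A(j)F_j=A_+(j)F_{j-1}+A_-(j+1)F_{j+1}.
\end{equation}
Here $A=A_+A_-$ and $A_\pm=M_\pm u_\pm$, where $M_\pm$ is monic of degree $r$ with roots in $\Z_p$, $u_+\in\TT$ and $u_-\in t\TT$. The equations \eqref{rec} with index strictly between $pj$ and $pj+p$ have determinant $B(pj)\in R^\times$. Cramer's rule gives
\begin{equation}\label{cramer}
F_{pj+i}\in RF_{pj}+tRF_{pj+p}\qquad(0<i<p).
\end{equation}
Substituting these expressions in the remaining equations shows that $(F_{pj})_j$ satisfies \eqref{rec} for $A'=A_+'A_-'$, where
$$
A_+'(n)=\frac{\prod_{i=0}^{p-1}A_+(pn-i)}{p^rB(pn-p)g(pn)},\qquad A_-'(n)=\frac{\prod_{i=0}^{p-1}A_-(pn-i)}{p^rB(pn-p)g(pn-p)}.
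$$
These have the same form as $A_\pm$, so we can iterate \eqref{cramer}.

We get $F_{\pm j}\in R+RF_{\pm p^\nu}$ for $0<j<p^\nu$, and $F_{p^\nu}\in R+tRF_{p^{\nu+1}}$. We also have $F_{-p^\nu}=O(t^{p^\nu})$. Hence every $F_j$ lies in $R+t^N\Q_p[[t]]$ for all $N$, that is, in $R$. This proves Theorem \ref{t1}.

If $kp\equiv1\bmod d$, then $\al'=k\al$. By Theorem \ref{t1} and the Dieudonn\'e--Dwork lemma, $q_{\al}$ is $p$-integral if and only if $\ell_{k\al,1}-\ell_{\al,1}\in p\Z_p[[t]]$. This series has rational coefficients and does not depend on $p$. The Criterion follows. \qed

\subsection{Proof of Theorem \ref{t2}}\label{pt2}

Let $p$ be any prime and $J:=\{i:\alpha_i\notin\Z_p\}$. By stability, $|J|=e(p-1)$ for an integer $e$. By the definition of $C$,
$$
CM_{\al}(n)=c\,M(n)\prod_{i\in J}\Big(1-\frac n{\alpha_i}\Big),\qquad M(n):=(-p)^e\prod_{i\notin J}(n-\alpha_i),\qquad c\in\Z_p^\times .
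$$
Moreover $M'=M$, again by stability. So $A:=\tau(Ct)M_{\al}$ is admissible, and Lemma \ref{integral} gives $E_k(Ct)\in\Z_p[[t]]$.

Let $h\in t^p(1+ptR)$ and $\widetilde A:=\tau(Ch)M_{\al}$. We compare $\widetilde A$ with $A'$. Let $e_1(p-1)$ be the number of $i$ with $v_p(\alpha_i)=-1$. The residues of the corresponding $p\alpha_i$ are equidistributed in $\mathbb F_p^\times$, so
$$
\prod_{i\in J}\Big(1-\frac n{p\alpha_i}\Big)\equiv(1-n^{p-1})^{e_1}\pmod p.
$$
We have $e\equiv e_1\bmod p$, since $p(p-1)$ divides $\varphi(N)$ whenever $p^2$ divides $N$. We also have $\widetilde u(0)/u(0)^p\in1+pR$. Lemma \ref{modp}, with $u_0=u(0)$ and $\eta=0$, now shows that $\rho:=\widetilde A/A'$ equals $\sigma(pn)$, where $\sigma\in R[[n]]$ and
$$
\sigma(n)\equiv(1-n^{p-1})^{e_1+e(p-1)}\pmod p.
$$
The exponent is divisible by $p$. Therefore
\begin{equation}\label{start}
\rho\in1+pR[[pn]]+(pn)^{p(p-1)}R[[pn]].
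\end{equation}
In particular, $(A',\widetilde A)$ is $1$-close. Let $\bar\rho$ be $\rho$ at $t=0$. As before, up to a term independent of $n$,
\begin{equation}\label{D}
\Delta(n)=S\log\bar\rho\,(n)+n\log(h/t^p)+\log\Omega_{\al}(n,Ch)-\log\Omega_{\al}(pn,Ct).
\end{equation}

Take $h=t^p$. Lemma \ref{first} gives $\ell_{\al,1}(Ct^p)-p\,\ell_{\al,1}(Ct)\in ptR$, so $\mathbf q\in t\Z_p[[t]]$. Since $p$ is arbitrary, Theorem \ref{t2} follows. \qed

\subsection{Proof of Theorem \ref{t3}}

Let $p\geq5$. We keep the notation of Section \ref{pt2}, but define $h$ by $\mathbf q(h)=\mathbf q(t)^p$. By Theorem \ref{t2}, $h\in t^p(1+ptR)$.

We check the hypotheses of Lemma \ref{third} for $(A',\widetilde A)$ with $k=3$. Stability and $0<\alpha_i<1$ imply $M_{\al}(1-n)=M_{\al}(n)$. So $(a)$ holds, by Lemma \ref{schur}. Condition $(c)$ follows from \eqref{start}.

For $(b)$, formula \eqref{D} and the choice of $h$ give $\Delta_1=[n^1]S\log\bar\rho$. Comparing leading terms in \eqref{POmega} and Lemma \ref{schur}, we find
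$$
\bar\rho(n)=\frac{CM_{\al}(n)}{n^{2r}}\prod_{j=0}^{p-1}\frac{(pn-j)^{2r}}{CM_{\al}(pn-j)}.
$$
Hence $\bar\rho(1)\cdots\bar\rho(n)=\mathcal Q(n)/\mathcal Q(pn)$ for integers $n\geq1$.

Let $U\in\HH$ be the image under $S$ of $\sum_{j=1}^{p-1}\log_p(pn-j)$, where $\log_p$ is the $p$-adic logarithm on units. For integers $n\geq0$, we have $U(n)=\log_p\big((pn)!/(p^nn!)\big)$. By \eqref{Q},
$$
S\log\bar\rho\,(n)=\sum_jU(f_jn)-\sum_iU(e_in).
$$
This holds for all integers $n\geq0$, and therefore in $\HH$. The coefficient of $n$ on the right vanishes because $\sum e_i=\sum f_j$. This proves $(b)$.

Lemma \ref{third} and \eqref{D} now give
$$
\ell_{\al,3}(Ch)-p^3\ell_{\al,3}(Ct)\in p^3\Z_p[[t]]=p^3\Z_p[[\mathbf q]].
$$
Write $\ell_{\al,3}(Ct)=\sum_{m\geq1}g_m\mathbf q^m$, and put $g_m=0$ for $m\notin\Z$. The congruence says that $g_m-p^{-3}g_{m/p}\in\Z_p$ for all $m$. By M\"obius inversion,
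$$
N_m=\sum_{k\mid m}\frac{\mu(k)}{k^3}g_{m/k}=\sum_{k\mid m,\ p\nmid k}\frac{\mu(k)}{k^3}\big(g_{m/k}-p^{-3}g_{m/(kp)}\big)\in\Z_p .
$$
This proves Theorem \ref{t3}. \qed

\section{Proof of Theorem \ref{t4}}\label{mono}

We first regard $t$ and the $E_k$ as small independent complex numbers, and take $A=tM_{\al}$. On the half-plane $\Re n\geq1/2$, the equation for $Y/n^r$ is a contraction near the constant function $1$. So $Y$ is holomorphic there, and
$$
Y(n)/n^r=1+\lambda/n+O(n^{-2})
$$
uniformly, with $\lambda$ holomorphic in the parameters. The same holds for $X$ on $\Re n\leq-1/2$. Thus $W$ is holomorphic for $|\ep|<1/2$, and it equals $T$ when $t=0$. The implicit function theorem shows that the series $E_k(t)$ converge.

For this choice of the $E_k$, the equalities \eqref{polar} show that each coefficient of $x$ and $y$ is $O(n^{-2})$. So $\lambda=0$, and the limit defining $\Omega_{\al}$ is uniform for small $t$ and $\ep$. In particular, $q_{\al}$ converges. As $j\to+\infty$, we obtain
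$$
c_j(\ep)\sim\gamma_1(\ep)\,j^{\kappa_1},\qquad c_{-j}(\ep)\sim\gamma_2(\ep)\,t^jj^{\kappa_2},
$$
where $\kappa_1=\sum(a_i-1)$ and $\kappa_2=\sum(b_i-1)$. The functions $\gamma_1,\gamma_2$ are holomorphic and nonzero near $0$, and
\begin{equation}\label{ratio}
\frac{\gamma_2(\ep)}{\gamma_1(\ep)}=\Omega_{\al}(\ep,t)\prod_{i=1}^r\frac{\Gamma(a_i+\ep)\Gamma(1-\ep)}{\Gamma(b_i-\ep)\Gamma(1+\ep)}.
\end{equation}

Fix a small $t\neq0$ and let $V:=\mathbb C[\ep]/(\ep^r)$. The solutions of $L$ on the annulus are the $\phi(\psi)$, where $\phi$ is a linear form on $V$. The loop around the annulus acts on $V$ as multiplication by $e^{2\pi i\ep}$. Its logarithm is $N:=2\pi i\ep$.

For a large integer $l$, the asymptotics of $c_j$ give
$$
\theta^l\psi\sim\Gamma(\kappa_1+l+1)\,\gamma_1(\ep)\,(1-z)^{-\kappa_1-l-1}\qquad(z\to1^-),
$$
uniformly in $\ep$. So a solution $\phi(\psi)$ that is holomorphic at $1$ satisfies $\phi(\gamma_1)=0$. The leading coefficient of $L$ has a simple zero at $1$, so there are at least $r-1$ independent holomorphic solutions there. They therefore form exactly the hyperplane $\phi(\gamma_1)=0$. In the same way, the solutions holomorphic at $t$ form the hyperplane $\phi(t^\ep\gamma_2)=0$.

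At $t=0$, the operator $L$ is hypergeometric. It is irreducible because no $a_i$ is an integer \cite{BH}. Irreducibility is an open condition. So, for small $t$, the loop around the annulus and the loop around $1$ generate an irreducible group. In particular, the local monodromy at $1$ is nontrivial, and its fixed space is the first hyperplane. By the symmetry $z\mapsto t/z$, the same holds at $t$. Hence the lines $\mathbb C\gamma_1$ and $\mathbb Ct^\ep\gamma_2$ of $V$ are determined by the monodromy.

Suppose that the monodromy preserves a $\overline\Q$-structure on $V$. Then $N$ and these two lines are defined over $\overline\Q$. Since $\gamma_1$ is a cyclic vector for $N$, the quotient $t^\ep\gamma_2/\gamma_1\in V$ is a constant multiple of a polynomial in $N$ with algebraic coefficients. Taking the coefficient of $\ep$ in its logarithm and using \eqref{ratio}, we get
$$
\log q_{\al}(t)+c\in2\pi i\,\overline\Q,
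$$
where $c$ does not depend on $t$. As $q_{\al}$ is not constant, this holds for only countably many $t$.

Finally, an irreducible operator of geometric origin is a constituent of a Gauss--Manin connection. The latter has a rational local system, so the monodromy of the operator is defined over $\overline\Q$. This proves the last assertion. \qed

\section{An example}\label{example}

Let $r=2$. The coefficient of $t$ in $w_+-w_-$ gives
\begin{equation}\label{l1}
\ell_{\al,1}(t)=\frac12\Big(1-\prod_{i=1}^4(2\alpha_i-1)\Big)t+O(t^2).
\end{equation}

Take $(a_1,a_2)=(b_1,b_2)=(1/5,2/5)$. As $t\to0$, the Heun operator $L$ splits into two copies of the operator of ${}_2F_1(1/5,2/5;1;z)$. The canonical coordinate of the latter corresponds to the tuple $(4/5,3/5,1,1)$. The coefficient \eqref{l1} is $11/25$ for this tuple and $14/25$ for its double. By the Criterion, infinitely many primes occur in the denominators of that canonical coordinate.

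For $L$ itself, $\al=(4/5,3/5,1/5,2/5)$ is stable, with $C=5^5$ and $\mathcal Q(n)=(5n)!/n!^5$. Expanding the continued fractions of Section \ref{cf} to order $t^2$, we find
\begin{gather*}
E_1=0,\qquad E_0(Ct)=240\,t+99600\,t^2+\cdots,\\
\mathbf q(t)=t+1540\,t^2+3129150\,t^3+\cdots,\qquad N_1=1060,\qquad N_2=-159420.
\end{gather*}
By Theorems \ref{t2} and \ref{t3}, both series have integer coefficients and every $N_m$ lies in $\Z[1/6]$. The factorial ratio of the quintic thus carries a second integral mirror map, with its own instanton numbers. By Theorem \ref{t4}, it belongs to a family of Heun equations whose general member is not of geometric origin.

\end{document}
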